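\documentclass{amsart}

\title{Relative separable algebras are Rees algebras over groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\relto}{\nrightarrow}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
  We classify the special Frobenius algebras in the category of relations
  of any regular category, assuming no dagger, unit, counit or
  associativity. They are exactly the Rees algebras of groupoids with two
  sandwich matrices, and the classification is functorial. We then
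  determine what each omitted hypothesis contributes. Lastly, we show that
  unital special dagger Frobenius algebras in the category of quantum sets
  and relations are exactly the discrete quantum groupoids.
\end{abstract}

\maketitle

\section{Introduction}

A groupoid gives rise to two relations: one composes arrows, and the other
factors them. These satisfy the Frobenius law, and are special, meaning
that factoring followed by composing is the identity. Heunen, Contreras and
Cattaneo~\cite{hcc} proved that these two laws characterize groupoids,
provided that the multiplication is associative, has a unit, and is the
converse of the comultiplication. Heunen and Tull~\cite{ht} carried their
theorem over to every regular category. This article removes all three
provisos, in the same generality. Section~\ref{sec:rees} shows that the two
laws alone produce a groupoid $\cat{G}$, and that their solutions are
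precisely the balanced products $L\times_{\cat{G}}R$ of two actions of
$\cat{G}$, multiplied through one sandwich matrix and comultiplied through
another.

Two cases without units were understood before, both with a dagger.
Abramsky and Heunen~\cite{ah}, extending~\cite{pavlovic}, showed that
commutative solutions are disjoint unions of abelian groups. Solutions with
an everywhere defined multiplication are completely simple semigroups, by a
theorem of McKnight and Storey~\cite{ms}; see also~\cite[Theorem~5.1]{ac}.
Our construction is a relational version of that of Rees~\cite{rees}, in
the tensor product form used by Talwar~\cite{talwar}.

Frobenius algebras with unit and counit but no dagger have been encoded as
simplicial sets~\cite{mz,lachman}, and listed up to three
elements~\cite{clmm}. Those works do not assume speciality.
Section~\ref{sec:units} determines all the special ones: they are given by
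a groupoid action with a suitable automorphism. The symmetric ones are
groupoids, but in general the multiplication can be multi-valued, as first
happens on ten elements. That section also recovers the theorems
of~\cite{hcc,ht}, and shows that the relative H*-algebras of~\cite{hcc}
always have units, so that they miss every non-unital solution.

The introduction of~\cite{hcc} points out that Frobenius algebras make
sense without diagonals, and that they seem to conflict with quantum
groups. Section~\ref{sec:quantum} takes up both remarks. It extends the
theorem of~\cite{hcc} from sets to Kornell's quantum
sets~\cite{kornell:sets}, where unital special dagger Frobenius algebras
turn out to be discrete quantum groupoids. The finite ones are the weak
Hopf C*-algebras of~\cite{bns}. The closest earlier results are those of
Kornell and Vaes~\cite{kornell:structures} and of Chirvasitu and
Kornell~\cite{ck}, which single out discrete quantum groups among quantum
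monoids by conditions on inverses. In this last section we keep the dagger
and the unit; we do not know how to remove them for quantum sets.

\section{Relative separable algebras and Rees data}
\label{sec:rees}

Let $\cat{C}$ be a regular category, and $\cat{Rel}(\cat{C})$ its category
of relations $r\colon X\relto Y$, with monoidal product $\times$ and with
converse as dagger. We argue with elements. Except where we specialize to
$\cat{C}=\cat{Set}$, all arguments take place in regular logic, and so are
valid in $\cat{C}$; see~\cite[Section~2]{ht}. In particular, a total
single-valued relation is a morphism of $\cat{C}$.

\begin{definition}
  A \emph{relative separable algebra} is an object $X$ with relations
  $m\colon X\times X\relto X$ and $\delta\colon X\relto X\times X$ such that
  \begin{gather}
    (1\times m)\circ(\delta\times 1)=\delta\circ m
      =(m\times 1)\circ(1\times\delta), \tag{F}\\
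    m\circ\delta=1. \tag{M}
  \end{gather}
  It is \emph{dagger} if $\delta=m^\dagger$. It is \emph{unital} if some
  $u\colon 1\relto X$ satisfies
  \[
    m\circ(u\times 1)=1=m\circ(1\times u), \tag{U}
  \]
  and \emph{counital} if the same holds with $\delta^\dagger$ in place
  of $m$.
\end{definition}

In general monoidal categories, such structures are also known as
condensation algebras~\cite{gjf}. The relative Frobenius algebras
of~\cite{hcc} are the unital dagger ones. None of the remaining equations
can be spared: every relation $m$ between sets satisfies (F) with
$\delta=\emptyset$, and every monoid satisfies (M) and the first half of
(F) with $\delta(x)=(1,x)$.

Write $a\cdot b$ and $a*b$ for the collections of elements that $m$ and
$\delta^\dagger$ relate to $(a,b)$, and extend both operations to
collections by taking unions. The axioms then read as follows.
\begin{align}
  a\cdot b\text{ meets }c*d &\iff \exists k.\ c\in a\cdot k,\ b\in k*d, \tag{F1}\\
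  a*b\text{ meets }c\cdot d &\iff \exists k.\ c\in a*k,\ b\in k\cdot d, \tag{F2}\\
  x\in a\cdot b,\ y\in a*b &\implies x=y, \tag{M1}\\
  \forall x\,\exists a,b.\ & x\in a\cdot b,\ x\in a*b. \tag{M2}
\end{align}
They are invariant under exchanging $\cdot$ with $*$, and under taking
mirror images.

For a groupoid $\cat{G}$ in $\cat{C}$, the composite $gh$ is defined when
$s(g)=t(h)$. A right $\cat{G}$-object $L$ comes with $s\colon L\to G_0$,
and $lg$ is defined when $s(l)=t(g)$. A left $\cat{G}$-object $R$ comes
with $t\colon R\to G_0$, and $gr$ is defined when $s(g)=t(r)$.

\begin{definition}
  A \emph{Rees datum} consists of a groupoid $\cat{G}$, a right
  $\cat{G}$-object $L$, a left $\cat{G}$-object $R$, and two \emph{sandwich
  matrices} $P,Q\colon R\times L\relto G_1$, subject to the following.
  \begin{itemize}
  \item[(S1)] If $p\in P(r,l)$, then $t(p)=t(r)$ and $s(p)=s(l)$, and
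    $gph\in P(gr,lh)$ whenever $gr$ and $lh$ are defined. The same holds
    for $Q$.
  \item[(S2)] If $p\in P(r,l)$ and $q\in Q(r,l)$, then $p=q$. We denote
    this common value, when it exists, by $\pair{r}{l}$.
  \item[(S3)] For each $e\in G_0$ there are $r$ and $l$ with
    $\pair{r}{l}=1_e$.
  \item[(S4)] The equivalence relation $(lg,r)\sim(l,gr)$ on
    $L\times_{G_0}R$ is a kernel pair.
  \end{itemize}
  Its \emph{Rees algebra} is the quotient $L\times_{\cat{G}}R$ by $\sim$,
  with the operations
  \begin{align*}
    [l,r]\cdot[l',r']&=\{[lp,r']\mid p\in P(r,l')\},\\
    [l,r]*[l',r']&=\{[lq,r']\mid q\in Q(r,l')\}.
  \end{align*}
\end{definition}

The operations are well-defined by (S1). Condition (S4) is automatic in
$\cat{Set}$, and in any exact category.

\subsection{From relative separable algebras to Rees data}

Throughout this subsection, $(X,m,\delta)$ is a relative separable algebra.
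The first lemma is the computation that~\cite{ah} gives in the dagger case.

\begin{lemma}\label{lem:assoc}
  Both $m$ and $\delta^\dagger$ are associative; that is, they satisfy
  \[
    m\circ(1\times m)=m\circ(m\times 1). \tag{A}
  \]
\end{lemma}
\begin{proof}
  We have $m=m\circ\delta\circ m=m\circ(m\times1)\circ(1\times\delta)$, so
  \[
    m\circ(1\times m)
    =m\circ(m\times 1)\circ(1\times(\delta\circ m))
    =m\circ(m\times m)\circ(1\times\delta\times 1).
  \]
  The last expression is its own mirror image, which gives (A). The claim
  for $\delta^\dagger$ follows by exchanging $\cdot$ with $*$.
\end{proof}

Neither operation need be single-valued, but their intersection is. Write
$ab=x$ when $x\in a\cdot b$ and $x\in a*b$, and call this partial operation
the \emph{core}. By (M1), $ab$ is defined as soon as $a\cdot b$ and $a*b$
are both inhabited, and then $a\cdot b=\{ab\}=a*b$. An equation between
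such products will assert that both sides are defined.

\begin{lemma}\label{lem:core}
  The core satisfies
  \[
    ab=cd\iff\exists k.\ c=ak,\ b=kd. \tag{C}
  \]
  Hence it makes $X$ a dagger relative separable algebra.
\end{lemma}
\begin{proof}
  Let $ab=x=cd$. By (F1) there is $k$ with $c\in a\cdot k$ and $b\in k*d$.
  Now $x\in a*b\subseteq(a*k)*d$, so $a*k$ is inhabited, and $ak=c$.
  Likewise $x\in c\cdot d\subseteq a\cdot(k\cdot d)$, so $k\cdot d$ is
  inhabited, and $kd=b$.

  Conversely, let $c=ak$ and $b=kd$. Then (F1) gives $x$ in both $a\cdot b$
  and $c*d$, and (F2) gives $y$ in both $a*b$ and $c\cdot d$. By (M1),
  $x=y$, so $ab=cd$. This proves (F) for the core, and (M) follows from
  (M1) and (M2).
\end{proof}

We will use two consequences without comment. By Lemma~\ref{lem:assoc}, if
one of $(ab)c$ and $a(bc)$ is defined then they are equal. By (C), if $ak$
and $kd$ are defined then so is $akd$. The next lemma replaces the unit.
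Its proof adapts Green's argument~\cite{green} that an element
$\mathcal{H}$-related to its square lies in a subgroup.

\begin{lemma}\label{lem:idempotent}
  If $ab$ is defined, there is a unique $e$ with $ee=e$, $ae=a$ and $eb=b$.
\end{lemma}
\begin{proof}
  Applying (C) to $ab=ab$ gives $k$ with $ak=a$ and $kb=b$. Then $ak=a(kk)$
  and $(kk)b=kb$, so (C) gives $h$ and $h'$ with $hkk=k=kkh'$. Put
  $e=hk=hkkh'=kh'$. Then $ek=k=ke$, and therefore
  \[
    ee=ekh'=kh'=e,\qquad ae=ake=ak=a,\qquad eb=ekb=kb=b.
  \]
  Let $f$ be another such element. Applying (C) to $ae=af$ and to $eb=fb$
  gives $j$ and $j'$ with $e=jf$ and $f=ej'$. Hence $e=ef=f$.
\end{proof}

\begin{definition}\label{def:canonical}
  The \emph{canonical datum} of $X$ consists of
  \begin{align*}
    G_0&=\{e\in X\mid ee=e\},\\
    G_1&=\{(e,g,f)\in G_0\times X\times G_0\mid eg=g=gf\},\\
    L&=\{(a,e)\in X\times G_0\mid ae=a\},\\
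    R&=\{(e,b)\in G_0\times X\mid eb=b\},\\
    P((e,b),(c,f))&=\{(e,p,f)\mid p\in b\cdot c\},\\
    Q((e,b),(c,f))&=\{(e,q,f)\mid q\in b*c\}.
  \end{align*}
  The maps $t$ and $s$ pick out the idempotent on the left and on the
  right. Composition and both actions are given by the core; for example,
  $(a,e)(e,g,f)=(ag,f)$.
\end{definition}

\begin{lemma}
  $\cat{G}$ is a groupoid, acting on $L$ and $R$.
\end{lemma}
\begin{proof}
  If $ae=a$ and $eg=g$ then $ag$ is defined. So $\cat{G}$ is a category,
  with identities $(e,e,e)$, and it acts on $L$ and $R$. Let
  $(e,g,f)\in G_1$. Applying (C) to $gf=eg$ gives $h$ with $e=gh$ and
  $f=hg$. Put $h'=hgh=fh=he$. Then $(f,h',e)\in G_1$, and this is the
  required inverse because $gh'=ghe=e$ and $h'g=fhg=f$.
\end{proof}

\begin{lemma}\label{lem:sandwich}
  $P$ and $Q$ take values in $G_1$, and satisfy (S1)--(S3).
\end{lemma}
\begin{proof}
  Let $(e,b)\in R$, $(c,f)\in L$ and $p\in b\cdot c$. Since
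  $b\cdot c=e\cdot(b\cdot c)$, we have $p\in e\cdot p'$ for some
  $p'\in b\cdot c$. From $b\in e*b$ and $p'\in b\cdot c$, condition (F2)
  with $k=b$ shows that $e*p'$ is inhabited. Hence $ep'=p$, and so $ep=p$.
  The mirror image gives $pf=p$. If $g$ and $h$ underlie arrows that act on
  $(e,b)$ and $(c,f)$, then
  $gph\in g\cdot b\cdot c\cdot h=(gb)\cdot(ch)$. This proves (S1) for $P$,
  and symmetrically for $Q$. Finally, (S2) is (M1), and (S3) holds with
  $r=l=(e,e)$.
\end{proof}

\begin{lemma}\label{lem:quotient}
  The morphism $L\times_{G_0}R\to X$ sending $((a,e),(e,b))$ to $ab$ is a
  regular epimorphism with kernel pair $\sim$.
\end{lemma}
\begin{proof}
  It is surjective by (M2) and Lemma~\ref{lem:idempotent}, and it
  identifies $\sim$-related pairs by associativity. Suppose that it
  identifies $((a,e),(e,b))$ with $((c,f),(f,d))$. By (C) there is $k$ with
  $c=ak=aek$ and $b=kd=kfd$. So $ek$ and $kf$ are defined, and hence so is
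  $g=ekf$. Now $(e,g,f)\in G_1$, with $ag=cf=c$ and $gd=eb=b$. Thus the two
  pairs are $\sim$-related.
\end{proof}

\begin{theorem}\label{thm:toRees}
  Every relative separable algebra is isomorphic to the Rees algebra of its
  canonical datum.
\end{theorem}
\begin{proof}
  By the previous three lemmas, the canonical datum is a Rees datum, and
  $X\cong L\times_{\cat{G}}R$. For $(a,e),(c,f)\in L$ and
  $(e,b),(f,d)\in R$, Lemma~\ref{lem:sandwich} gives
  \[
    (ab)\cdot(cd)=a\cdot(b\cdot c)\cdot d=\{(ap)d\mid p\in b\cdot c\},
  \]
  and likewise for $*$. These are the operations of the Rees algebra.
\end{proof}

\subsection{From Rees data to relative separable algebras}

Now let $(\cat{G},L,R,P,Q)$ be any Rees datum. Call $r\in R$ \emph{free}
when $gr=r$ forces $g$ to be an identity, and similarly for $l\in L$.

\begin{lemma}\label{lem:free}
  If $\pair{r_0}{l_0}$ is defined, then $r_0$ and $l_0$ are free. In that
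  case $[l,r_0]=[l',r_0]$ implies $l=l'$, and $[l_0,r]=[l_0,r']$ implies
  $r=r'$.
\end{lemma}
\begin{proof}
  If $gr_0=r_0$, then $g\pair{r_0}{l_0}=\pair{r_0}{l_0}$ by (S1), so $g$ is
  an identity. The equation $[l,r_0]=[l',r_0]$ means that $l'=lg$ and
  $r_0=gr_0$ for some $g$, whence $l=l'$. The other claims are mirror
  images.
\end{proof}

\begin{theorem}\label{thm:fromRees}
  Every Rees algebra is a relative separable algebra. Its core is given by
  $[l,r][l',r']=[l\pair{r}{l'},r']$.
\end{theorem}
\begin{proof}
  Condition (S2) gives (M1) and the formula for the core. Given $[l,r]$,
  use (S3) to find $r_0,l_0$ with $\pair{r_0}{l_0}=1_{s(l)}$. Then
  $[l,r]=[l,r_0][l_0,r]$, which is (M2).

  For (F1), write $a=[l_a,r_a]$, and so on. Suppose that $a\cdot b$ meets
  $c*d$. Then there are $p\in P(r_a,l_b)$, $q\in Q(r_c,l_d)$ and $g$ with
  $l_cq=l_apg$ and $r_b=gr_d$. Put $k=[l_bgq^{-1},r_c]$. Then
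  \[
    c=[l_apgq^{-1},r_c]\in a\cdot k,\qquad b=[l_bg,r_d]\in k*d.
  \]
  Conversely, suppose that $c=[l_ap,r_k]$ and $b=[l_kq,r_d]$ with
  $p\in P(r_a,l_k)$ and $q\in Q(r_k,l_d)$. Then $[l_apq,r_d]$ lies in both
  $a\cdot b$ and $c*d$. Exchanging $P$ and $Q$ gives (F2).
\end{proof}

\subsection{Functoriality}

Different Rees data can have the same algebra, because $\cat{G}$ may be
replaced by an equivalent groupoid. The following normalization removes
this freedom.

\begin{definition}
  A \emph{base} of a Rees datum is a pair of morphisms $e\mapsto l_e$ and
  $e\mapsto r_e$ from $G_0$ to $L$ and $R$, such that
  $\pair{r_e}{l_e}=1_e$, and such that whenever $\pair{r}{l}$ is defined
  there is a unique $e$ with $l\in l_eG_1$ and $r\in G_1r_e$.

  The category $\cat{Rees}(\cat{C})$ has based Rees data as objects. A
  morphism consists of a functor $\cat{G}\to\cat{G}'$ and equivariant
  morphisms $L\to L'$ and $R\to R'$, which preserve the base and map $P$
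  into $P'$ and $Q$ into $Q'$.

  The category $\cat{Sep}(\cat{C})$ has relative separable algebras as
  objects. A morphism is a morphism $\phi$ of $\cat{C}$ with
  $\phi(a\cdot b)\subseteq\phi(a)\cdot\phi(b)$ and
  $\phi(a*b)\subseteq\phi(a)*\phi(b)$.
\end{definition}

Between groupoids, the morphisms of $\cat{Sep}(\cat{C})$ are just the
functors.

\begin{lemma}\label{lem:corners}
  In a Rees algebra, $[l,r]$ is idempotent for the core if and only if
  $\pair{r}{l}$ is an identity. Let $x=[l_0,r_0]$ and $y=[l_1,r_1]$ be
  idempotents, with $s(l_0)=e$ and $s(l_1)=f$. Then there are bijections
  \begin{align*}
    \{l\mid s(l)=f\}&\to\{a\mid ay=a\}, & l&\mapsto[l,r_1],\\
    \{r\mid t(r)=e\}&\to\{a\mid xa=a\}, & r&\mapsto[l_0,r],\\
    \{g\mid t(g)=e,\ s(g)=f\}&\to\{a\mid xa=a=ay\}, & g&\mapsto[l_0g,r_1].
  \end{align*}
  The third maps $P(r,l)$ onto $[l_0,r]\cdot[l,r_1]$, and $Q(r,l)$ onto
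  $[l_0,r]*[l,r_1]$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:free}, $[l\pair{r}{l},r]=[l,r]$ holds exactly when
  $\pair{r}{l}$ is an identity, and the three maps are injective. The
  formula for the core shows that they land where stated, and that products
  $ay$, $xa$ and $xay$ lie in their respective images. The last claim is
  the definition of the operations.
\end{proof}

\begin{theorem}\label{thm:equivalence}
  Rees algebras and canonical data form an equivalence of categories
  $\cat{Rees}(\cat{C})\simeq\cat{Sep}(\cat{C})$.
\end{theorem}
\begin{proof}
  The canonical datum has the base $l_e=r_e=(e,e)$: the required unique
  existence is exactly Lemma~\ref{lem:idempotent}. Morphisms of
  $\cat{Sep}(\cat{C})$ preserve cores, so both constructions are functorial
  by acting componentwise, and the isomorphism of Theorem~\ref{thm:toRees}
  is natural.

  Now start with a based Rees datum. If $[l,r]$ is idempotent, then
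  $l=l_eg$ and $r=hr_e$ for a unique $e$, and $hg=\pair{r}{l}$ is an
  identity, so $[l,r]=[l_e,r_e]$. Thus $e\mapsto[l_e,r_e]$ is a bijection
  from $G_0$ to the idempotents. By Lemma~\ref{lem:corners}, the
  assignments
  \[
    g\mapsto[l_{t(g)}g,r_{s(g)}],\qquad
    l\mapsto[l,r_{s(l)}],\qquad
    r\mapsto[l_{t(r)},r]
  \]
  extend it to bijections onto the three components of the canonical datum,
  and these match the sandwich matrices. They preserve the base, and they
  preserve composition and actions because $\pair{r_e}{l_e}=1_e$. They are
  natural because morphisms preserve bases.
\end{proof}

Over sets, groups suffice.

\begin{corollary}\label{cor:sets}
  For $\cat{C}=\cat{Set}$, the relative separable algebras are the disjoint
  unions of Rees algebras over groups. The Rees data of the summands are
  unique up to isomorphism and reindexing.
\end{corollary}
\begin{proof}
  Restricting a Rees datum to one object in each connected component of
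  $\cat{G}$ does not change its algebra, and disjoint unions of Rees data
  are Rees data. This proves the first claim.

  Over a group, fix an idempotent $[l_0,r_0]$. Every element satisfies
  $[l,r]=[l,r_0][l_0,r]$ and $[l,r_0]=[l,r_0][l_0,r_0]$. So the summands
  are the classes of the equivalence relation generated by
  $a\approx ab\approx b$. Lemma~\ref{lem:corners} with $x=y$ recovers the
  datum of a summand from any one of its idempotents.
\end{proof}

For example, take a group $G$ with the free actions $L=I\times G$ and
$R=G\times\Lambda$. Then $P$ and $Q$ amount to $\Lambda\times I$ matrices
of subsets of $G$. Wherever both entries are nonempty they must be the same
singleton, and this must happen at least once. Taking $P=Q$ shows, by Rees'
theorem~\cite{rees}, that the nonzero elements of any completely $0$-simple
semigroup form a dagger relative separable algebra.

\section{Rees algebras and groupoids}
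\label{sec:units}

We now restore the omitted hypotheses one at a time. For a right
$\cat{G}$-object $L$, let $\bar L$ be the left $\cat{G}$-object with
elements $\bar l$ for $l\in L$, where $t(\bar l)=s(l)$ and
$g\bar l=\overline{lg^{-1}}$.

\begin{definition}
  A \emph{twist} of $L$ is an automorphism $\sigma$ of the
  $\cat{G}$-object $L$ that has a fixed point over every object, and such
  that $\sigma(l)=lg$ forces $g$ to be an identity.
\end{definition}

\begin{theorem}\label{thm:units}
  Let $X$ be the Rees algebra of $(\cat{G},L,R,P,Q)$.
  \begin{enumerate}
  \item $X$ is dagger if and only if $P=Q$.
  \item $X$ is unital if and only if $R$ can be identified with $\bar L$ in
    such a way that $P(\bar l,k)=\{g\mid lg=k\}$. The unit is then
    $U=\{[l,\bar l]\mid l\in L\}$.
  \item In the situation of (2), $X$ is counital if and only if
    $Q(\bar l,k)=\{g\mid\sigma(l)g=k\}$ for a twist $\sigma$. The counit is
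    then $V=\{[\sigma(l),\bar l]\mid l\in L\}$.
  \end{enumerate}
  Conversely, for any twist these formulas satisfy (S1)--(S3).
\end{theorem}
\begin{proof}
  Part (1) follows from (S3) and the last claim of Lemma~\ref{lem:corners}.

  For (2), if $P$ has the stated form then
  $[l,\bar l]\cdot[k,r]=\{[lg,r]\mid lg=k\}$. So $U$ is a left unit, and
  similarly a right unit. Conversely, let $U\subseteq X$ be a unit. Given
  $k\in L$, (S3) provides a free $r_0$ with $t(r_0)=s(k)$. By
  Lemma~\ref{lem:free}, the left unit law at $[k,r_0]$ says:
  \begin{itemize}
  \item[(i)] if $[l,r]\in U$ and $p\in P(r,k)$, then $lp=k$;
  \item[(ii)] there are $[l,r]\in U$ and $p\in P(r,k)$.
  \end{itemize}
  Replacing $(l,r)$ by $(lp,p^{-1}r)$ in (ii), we find that every $k$ has
  an $r$ with $[k,r]\in U$ and $1\in P(r,k)$. By the mirror image of (i),
  this $r$ is the only element with $[k,r]\in U$. The same holds with $L$
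  and $R$ exchanged. So the condition $[l,r]\in U$ defines a bijection
  $l\mapsto\bar l$ from $L$ to $R$, with $1\in P(\bar l,l)$. It identifies
  $R$ with $\bar L$ because $[lg^{-1},g\bar l]=[l,\bar l]$. Finally,
  $P(\bar l,k)\subseteq\{g\mid lg=k\}$ by (i), and (S1) gives the other
  inclusion.

  For (3), apply (2) to $*$. Thus $X$ is counital exactly when there is a
  second identification $l\mapsto\tilde l$ of $\bar L$ with $R$, such that
  $Q(\tilde l,k)=\{g\mid lg=k\}$. Such identifications correspond to
  automorphisms $\sigma$ of $L$ through $\bar l=\widetilde{\sigma(l)}$,
  which gives the stated $Q$ and $V$. For any automorphism $\sigma$, these
  $P$ and $Q$ satisfy (S1). Condition (S2) says that $lp=\sigma(l)q$
  implies $p=q$, and (S3) says that $\sigma$ has a fixed point over every
  object. Together they say that $\sigma$ is a twist.
\end{proof}

In the unital case, therefore, $X$ consists of the orbits of $\cat{G}$ on
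pairs of elements of $L$, and $m$ composes these orbits as binary
relations. For finite groups such orbits form a coherent configuration, and
Frobenius structures on those are studied in~\cite{ljj}.

If every element of $L$ is free, then $m$ is the composition of a groupoid
with object of objects $U$. Indeed, give $[l,\bar k]$ the target
$[l,\bar l]$, the source $[k,\bar k]$ and the inverse $[k,\bar l]$. A
product is inhabited exactly when source and target match, and freeness
makes it single-valued. In this case $V$ is a twisted counit as
in~\cite{clmm}.

Call a counital algebra \emph{symmetric} when $a\cdot b$ meets the counit
if and only if $b\cdot a$ does. The equivalence of (1) and (3) below is the
theorem of~\cite{hcc,ht}.

\begin{corollary}\label{cor:groupoids}
  The following are equivalent for a relative separable algebra:
  \begin{enumerate}
  \item it is unital and dagger;
  \item it is unital, counital and symmetric;
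  \item $m$ is the composition of a groupoid in $\cat{C}$, and
    $\delta=m^\dagger$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Under (1) we have $P=Q$, so $\sigma=1$ is a twist. Under (2), the product
  $[\sigma(l),\bar l]\cdot[l,\bar l]$ meets $V$, so
  $[l,\bar l]\cdot[\sigma(l),\bar l]$ is inhabited. Hence $\sigma(l)=lg$
  for some $g$, so again $\sigma=1$ and $P=Q$. But if the identity is a
  twist, then every element of $L$ is free, which gives (3).

  Conversely, a groupoid is the Rees algebra with $L=R=G_1$ and with $P=Q$
  its composition. The identities form a unit and a counit, and $gh$ is an
  identity exactly when $hg$ is.
\end{proof}

For the remainder of this section, let $\cat{C}=\cat{Set}$. Symmetry cannot
be omitted from the previous corollary, even if one only asks about $m$.

\begin{proposition}
  There is a unital and counital relative separable algebra with ten
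  elements whose multiplication is not single-valued. In any with fewer
  elements, $m$ is the composition of a groupoid.
\end{proposition}
\begin{proof}
  Let $G=\mathbb{Z}/2$ act on $L=\{0,1,2,3\}$ by exchanging $0$ and $1$,
  and let $\sigma$ exchange $2$ and $3$. This is a twist. There are
  $(16+4)/2=10$ orbits on $L\times L$, and
  $[0,\bar2]\cdot[2,\bar0]=\{[0,\bar0],[1,\bar0]\}$.

  If $m$ is not the composition of a groupoid, then in some summand of
  Corollary~\ref{cor:sets} we have $lh=l$ with $h\neq1$. Now $\sigma(l)=lg$
  would give $\sigma(l)=lhg$ and so $g=1=hg$. Hence $l$ and $\sigma(l)$ lie
  in different orbits, neither of them free. A fixed point of $\sigma$
  gives a third orbit, which is free. So $L\times L$ has at least
  $8+|G|\geq10$ orbits.
\end{proof}

Next, the classification of commutative algebras in~\cite{pavlovic,ah}
needs no dagger.

\begin{corollary}
  If $m$ is commutative, then $X$ is a disjoint union of abelian groups,
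  and $\delta=m^\dagger$.
\end{corollary}
\begin{proof}
  Work in a summand over a group $G$, with $\pair{r_0}{l_0}=1$. Any $[l,r]$
  lies in $[l,r_0]\cdot[l_0,r]=[l_0,r]\cdot[l,r_0]$, and so has the form
  $[l_0p,r_0]$. Hence $L=l_0G$ and $R=Gr_0$. Both actions are free, and
  $P(gr_0,l_0h)=\{gh\}=Q(gr_0,l_0h)$.
\end{proof}

Finally, a relative H*-algebra in the sense of~\cite{hcc} is an associative
relation $m$ with $m\circ m^\dagger=1$, together with an involution on
subsets of $X$, such that multiplication by $A^*$ on either side is the
converse of multiplication by $A$ on that side. In particular,
\[
  xa=y\iff\exists a'\in\{a\}^*.\ ya'=x,\qquad
  ax=y\iff\exists a'\in\{a\}^*.\ a'y=x. \tag{H}
\]

\begin{proposition}
  Every relative H*-algebra is unital, and hence is a groupoid.
\end{proposition}
\begin{proof}
  We first check (C). If $ab=cd$, then $c=abd'$ for some $d'\in\{d\}^*$,
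  and $k=bd'$ satisfies $c=ak$ and $b=kd$. Conversely, if $c=ak$ and
  $b=kd$, then $k=bd'$ for some $d'\in\{d\}^*$, so $c=(ab)d'$ and $cd=ab$.
  Thus we have a dagger relative separable algebra.

  Let $e$ be idempotent, with $ex$ defined. By (H) there is $e'\in\{e\}^*$
  with $ee'=e$. Then $e'x$ is defined, and (H) gives $ex=e(e'x)=x$.
  Moreover, any $x=ab$ satisfies $a'x=b$ for some $a'$, so
  Lemma~\ref{lem:idempotent} provides an idempotent $e$ with $ex=x$. With
  their mirror images, these facts say that the idempotents form a unit.
  Now apply Corollary~\ref{cor:groupoids}.
\end{proof}

\section{Quantum relative Frobenius algebras and quantum groupoids}
\label{sec:quantum}

A \emph{quantum set}~\cite{kornell:sets} is a family $(H_a)_{a\in X}$ of
nonzero finite-dimensional Hilbert spaces. A relation $r\colon X\relto Y$
is a family of subspaces $r(a,b)\subseteq\Lin(H_a,H_b)$. Relations compose
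by taking spans of composite operators, and the identity relation consists
of the scalars on each $H_a$. The dagger takes adjoints, and $X\times Y$ is
the family $(H_a\otimes H_b)$. The resulting dagger monoidal category
$\cat{qRel}$ contains $\cat{Rel}$ as the full subcategory where every $H_a$
is one-dimensional.

\begin{definition}
  A \emph{quantum relative Frobenius algebra} is a relation
  $m\colon X\times X\relto X$ in $\cat{qRel}$ satisfying (F), (M) and (U)
  with $\delta=m^\dagger$. We write its components as
  $m(ab,c)\subseteq\Lin(H_a\otimes H_b,H_c)$.
\end{definition}

The proof of Lemma~\ref{lem:assoc} shows that (A) holds too.

Let $A$ be the algebraic direct sum of the \emph{blocks} $\Lin(H_a)$. A
\emph{comultiplication} is a $*$-homomorphism
$\Delta\colon A\to\prod_{a,b}\Lin(H_a\otimes H_b)$. Each component of
$\Delta$ vanishes on all but finitely many blocks. Hence $\Delta$ extends
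canonically to $\prod_a\Lin(H_a)$, and can be iterated. We use Sweedler
notation $\Delta(x)=x_1\otimes x_2$, and put $E=\Delta(1)=1_1\otimes1_2$.

\begin{definition}\label{def:dqg}
  A \emph{discrete quantum groupoid} is a quantum set with a coassociative
  comultiplication for which $\Delta(A)(1\otimes A)$ and
  $\Delta(A)(A\otimes1)$ lie in $A\otimes A$, and for which there exist a
  linear functional $\eps$ on $A$ and a linear anti-automorphism $S$ of $A$
  with $S(S(x)^\dagger)^\dagger=x$, such that for all $x,y,z\in A$:
  \begin{gather}
    \eps(x_1)x_2=x=x_1\eps(x_2), \tag{W1}\\
    (\Delta\otimes1)(E)=(E\otimes1)(1\otimes E)=(1\otimes E)(E\otimes1), \tag{W2}\\
    \eps(xyz)=\eps(xy_1)\eps(y_2z)=\eps(xy_2)\eps(y_1z), \tag{W3}\\
    x_1S(x_2)=\eps(1_1x)1_2,\qquad S(x_1)x_2=1_1\eps(x1_2), \tag{W4}\\
    S(x_1)x_2S(x_3)=S(x). \tag{W5}
  \end{gather}
\end{definition}

These are the weak Hopf axioms of~\cite{bns}, read block by block. Since
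$S$ permutes the blocks, each block involves only finite sums. For finite
$X$ we get exactly the weak Hopf C*-algebras, where the side conditions on
$S$ are automatic~\cite{bns}. For $E=1$ we get the discrete quantum groups
of~\cite{vandaele}. A broader theory of infinite weak Hopf algebras is
developed in~\cite{vdw}; we will not need it.

The following lemma is a form of Kornell's duality between functions and
homomorphisms~\cite{kornell:sets}.

\begin{lemma}\label{lem:duality}
  Setting
  \[
    m(ab,c)=\{v\in\Lin(H_a\otimes H_b,H_c)\mid
      v\Delta(x)=xv\text{ for all }x\in A\}
  \]
  gives a bijection between injective comultiplications and relations with
  $m\circ m^\dagger=1$. It makes coassociativity correspond to (A). Every
  nonzero $v\in m(ab,c)$ is a multiple of a coisometry, and satisfies
  $vE=v$.
\end{lemma}
\begin{proof}
  The equation $m\circ m^\dagger=1$ says that for $v\in m(ab,c)$ and
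  $w\in m(ab,c')$, the operator $vw^\dagger$ is a scalar if $c=c'$ and zero
  otherwise, and that every $c$ has some nonzero $m(ab,c)$. If $m$ comes
  from $\Delta$, this holds by Schur's lemma and injectivity. Conversely,
  if it holds then $vw^\dagger$ is an inner product on $m(ab,c)$. Summing
  over all $c$ and over orthonormal bases,
  \[
    \Delta(x)_{ab}=\sum_{c,v}v^\dagger x_cv
  \]
  is the unique $*$-representation with the given intertwiners, and
  $\Delta$ is injective. The relations $m\circ(m\times1)$ and
  $m\circ(1\times m)$ consist of the intertwiners of
  $(\Delta\otimes1)\Delta$ and $(1\otimes\Delta)\Delta$, and determine
  these representations by the same formula.
\end{proof}

\subsection{From quantum relative Frobenius algebras to quantum groupoids}

Let $m$ be a quantum relative Frobenius algebra with unit $u$, and let
$\Delta$ be given by Lemma~\ref{lem:duality}. We first extract duals and
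unit objects. These will yield $\eps$ and $S$ in the manner of Tannaka
reconstruction~\cite{szlachanyi}. Put $\kappa=u^\dagger\circ m$. Composing
(F) with $1\times u$ and with $u\times 1$ gives
\[
  (m\times1)\circ(1\times\kappa^\dagger)=m^\dagger
  =(1\times m)\circ(\kappa^\dagger\times1). \tag{B}
\]
Fix orthonormal bases of the $H_a$, and write $\Phi,\Psi$ for the matrices
of bilinear forms $\phi,\psi$.

\begin{lemma}\label{lem:duals}
  There is an involution $a\mapsto\bar a$ of the index set such that
  $\kappa(ab)=0$ for $b\neq\bar a$, and $\kappa(a\bar a)$ is spanned by a
  nondegenerate form $\phi_a$. Moreover,
  $\overline{\Phi_{\bar a}}\,\Phi_a$ is a nonzero scalar.
\end{lemma}
\begin{proof}
  By (B) and (U), $(\kappa\times1)\circ(1\times\kappa^\dagger)=1$. So for
  $\phi\in\kappa(ab)$ and $\psi\in\kappa(bc)$, the matrix
  $\Phi\overline\Psi$ is a scalar if $a=c$ and zero otherwise. Furthermore,
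  each $a$ has $b$, $\phi\in\kappa(ab)$ and $\psi\in\kappa(ba)$ with
  $\Phi\overline\Psi=1$. Then $\overline\Psi\Phi$ is a nonzero idempotent
  scalar, so $\Phi$ is invertible. For any $\phi'\in\kappa(ab')$, the
  matrix $\Phi^{-1}\Phi'=\overline\Psi\Phi'$ is a scalar if $b=b'$ and zero
  otherwise. So we may take $\bar a=b$ and $\phi_a=\phi$. Since
  $\psi\neq0$, also $\bar b=a$.
\end{proof}

\begin{lemma}\label{lem:bend}
  Let $v\in m(ab,c)$ be nonzero. Then $m(c\bar b,a)\neq0$, and
  $v(\xi\otimes1)\neq0$ for every nonzero $\xi\in H_a$. Similarly,
  $m(\bar ac,b)\neq0$, and $v(1\otimes\xi)\neq0$ for every nonzero
  $\xi\in H_b$.
\end{lemma}
\begin{proof}
  The operator $(v\otimes1)(1\otimes\phi_b^\dagger)$ is nonzero because
  $\phi_b$ is nondegenerate, and lies in $m(c\bar b,a)^\dagger$ by (B). So
  it is a multiple of an isometry, and does not annihilate $\xi$. The
  second statement is the mirror image.
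\end{proof}

Let $I=\{e\in X\mid u(e)\neq0\}$, regarding $u(e)$ as a subspace of $H_e$.

\begin{lemma}\label{lem:qunits}
  There are vectors $\xi_e$ spanning $u(e)$, and maps $s,t\colon X\to I$,
  such that the following hold for $e\in I$.
  \begin{enumerate}
  \item $m(eb,c)=0$ unless $e=t(b)$ and $c=b$. In that case it is spanned
    by a coisometry $\lambda_b$ with $\lambda_b(\xi_e\otimes1)=1$.
  \item $m(be,c)=0$ unless $e=s(b)$ and $c=b$. In that case it is spanned
    by a coisometry $\rho_b$ with $\rho_b(1\otimes\xi_e)=1$.
  \item $s(e)=e=t(e)$ and $\lambda_e=\rho_e$.
  \item If $e=t(b)$, then $\phi_b=\xi_e^\dagger n$ for some
    $n\in m(b\bar b,e)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By (U), the bilinear map $(v,\xi)\mapsto v(\xi\otimes1)$ on
  $m(eb,c)\times u(e)$ takes scalar values if $b=c$, and is zero otherwise.
  By Lemma~\ref{lem:bend} it has no zero divisors. So if $m(eb,c)\neq0$,
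  then $b=c$, and both $m(eb,b)$ and $u(e)$ are one-dimensional. Every
  $e\in I$ admits such a $b$, because $\kappa(e\bar e)\neq0$. Choose
  $\xi_e$ spanning $u(e)$.

  Every $b$ admits such an $e$, by (U). Lemma~\ref{lem:bend} then gives a
  nonzero $n\in m(b\bar b,e)$, and $\xi_e^\dagger n$ is a nonzero element
  of $\kappa(b\bar b)$. These elements are orthogonal for different $e$ by
  (M), whereas $\kappa(b\bar b)$ is one-dimensional. So $e=t(b)$ is unique,
  and (4) holds. The mirror image defines $s(b)$. Define $\lambda_b$ and
  $\rho_b$ by the stated normalizations.

  For $e\in I$ we have $m(t(e)e,e)\neq0$, so the mirror image of the first
  paragraph gives $t(e)=e$. Likewise $s(e)=e$. Both $\lambda_e$ and
  $\rho_e$ span $m(ee,e)$ and send $\xi_e\otimes\xi_e$ to $\xi_e$, which
  proves (3).

  Rescale each $\xi_e$ so that $\|\lambda_e\|=1$. For $e=t(b)$, the
  operators $\lambda_b(\lambda_e\otimes1)$ and
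  $\lambda_b(1\otimes\lambda_b)$ are proportional by (A). Both send
  $\xi_e\otimes\xi_e\otimes\beta$ to $\beta$, so they are equal. All
  factors are multiples of coisometries, so
  $\|\lambda_b\|=\|\lambda_b\|^2$. Hence $\lambda_b$ is a coisometry, and
  symmetrically so is $\rho_b$.
\end{proof}

\begin{definition}
  Define $\eps(x)=\sum_{e\in I}\xi_e^\dagger x_e\xi_e$ and
  $S(x)_a=\Phi_{\bar a}^{-1}x_{\bar a}^{\mathsf T}\Phi_{\bar a}$.
\end{definition}

Then $S$ is an anti-automorphism. The block $\bar a$ of $S(S(x)^\dagger)$
is $x_{\bar a}^\dagger$ conjugated by the scalar
$\overline{\Phi_{\bar a}}\,\Phi_a$, so $S(S(x)^\dagger)^\dagger=x$. Let
$\gamma_a\in H_a\otimes H_{\bar a}$ be the vector with
$(1\otimes\phi_{\bar a})(\gamma_a\otimes1)=1$. It is a multiple of
$\phi_a^\dagger$ by Lemma~\ref{lem:duals}, and
\[
  \phi_{\bar a}(x\otimes1)=\phi_{\bar a}(1\otimes S(x)),\qquad
  (1\otimes x)\gamma_a=(S(x)\otimes1)\gamma_a. \tag{D}
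\]

\begin{theorem}\label{thm:toQG}
  If $m$ is a quantum relative Frobenius algebra, then $(X,\Delta)$ is a
  discrete quantum groupoid.
\end{theorem}
\begin{proof}
  For fixed $b$ and $c$, only finitely many $a$ have $m(c\bar b,a)\neq0$.
  By Lemma~\ref{lem:bend} the same holds for $m(ab,c)$. So
  $\Delta(A)(1\otimes A)\subseteq A\otimes A$, and symmetrically on the
  other side.

  For $e\in I$, the block $\Delta(x)_{eb}$ is
  $\lambda_b^\dagger x\lambda_b$ if $e=t(b)$ and zero otherwise. Similarly,
  $\Delta(x)_{be}$ is $\rho_b^\dagger x\rho_b$ or zero. This gives (W1). As
  $\lambda_e=\rho_e$, it also gives
  \[
    \eps(xy_1)\eps(y_2z)
    =\sum_{e\in I}(\xi_e^\dagger x\otimes\xi_e^\dagger)
       \rho_e^\dagger\,y\,\lambda_e(\xi_e\otimes z\xi_e)
    =\eps(xyz).
  \]
  Exchanging the tensor factors gives the other half of (W3).

  For (W2), let $v$ and $w$ range over orthonormal bases of the components
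  of $m$. Then
  \[
    (E\otimes1)(1\otimes E)
    =\sum_{v,w}(v^\dagger\otimes1)\,T_{vw}\,(1\otimes w),
    \qquad T_{vw}=(v\otimes1)(1\otimes w^\dagger).
  \]
  By (F), $T_{vw}$ lies in $m^\dagger\circ m$, so $T_{vw}=ET_{vw}$.
  Inserting this factor $E$ turns the sum into
  $(\Delta\otimes1)(E)(1\otimes E)$. This equals $(\Delta\otimes1)(E)$,
  because $(\Delta\otimes1)(E)=(1\otimes\Delta)(E)\leq1\otimes E$. Taking
  adjoints completes (W2).

  For the remaining axioms fix a block $a$, and abbreviate
  $\phi=\phi_{\bar a}$, $\gamma=\gamma_a$, $e=t(a)$ and $f=t(\bar a)$. By
  Lemma~\ref{lem:qunits}(4), $\gamma=w^\dagger\xi_e$ and
  $\phi=\xi_f^\dagger n$ with $w\in m(a\bar a,e)$ and $n\in m(\bar aa,f)$.
  We claim that
  \[
    (1\otimes\phi)(w^\dagger\otimes1)=\lambda_a,\qquad
    (1\otimes n)(\gamma\otimes1)=\rho_a^\dagger,\qquad f=s(a).
  \]
  Indeed, the two operators on the left lie in $m(ea,a)$ and
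  $m(af,a)^\dagger$ by (B), and they become the identity when composed with
  $\xi_e\otimes1$ and $1\otimes\xi_f^\dagger$ respectively. Using (D), we
  find in block $a$ that
  \begin{align*}
    x_1S(x_2)&=(1\otimes\phi)(\Delta(x)\gamma\otimes1)
      =\lambda_a(x\xi_e\otimes1)
      =(\xi_e^\dagger\otimes1)E(x\xi_e\otimes1),\\
    S(x_1)x_2&=(1\otimes\phi\Delta(x))(\gamma\otimes1)
      =(1\otimes\xi_f^\dagger x)\rho_a^\dagger
      =(1\otimes\xi_f^\dagger x)E(1\otimes\xi_f).
  \end{align*}
  This is (W4).

  The claim, applied to $\bar a$, also gives $s(\bar a)=e$. By (A), the
  functionals $\phi(1\otimes\lambda_a)$ and $\phi(\rho_{\bar a}\otimes1)$
  are proportional. Both give $\phi$ when composed with
  $1\otimes\xi_e\otimes1$, so they are equal. The block $a$ of
  $S(x_1)x_2S(x_3)$ is $y=S(x_1)\lambda_a(x_2\xi_e\otimes1)$, and
  \[
    \phi(1\otimes y)
    =\phi(1\otimes\lambda_a)(x_1\otimes x_2\xi_e\otimes1)
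    =\phi\big(\rho_{\bar a}\Delta(x)(1\otimes\xi_e)\otimes1\big)
    =\phi(x\otimes1).
  \]
  Hence $y=S(x)_a$ by (D), which is (W5).
\end{proof}

\subsection{From quantum groupoids to quantum relative Frobenius algebras}

Now let $(X,\Delta)$ be a discrete quantum groupoid. By (W1), $\Delta$ is
injective, so Lemma~\ref{lem:duality} gives a relation $m$ satisfying (M)
and (A). Define $\bar a$ by $S(\Lin(H_{\bar a}))=\Lin(H_a)$. This is an
involution because $S(S(x)^\dagger)^\dagger=x$. Every anti-isomorphism of
matrix algebras is a transposition followed by a conjugation. So there are
nondegenerate $\phi_{\bar a}\colon H_{\bar a}\otimes H_a\to\CC$ and
$\gamma_a\in H_a\otimes H_{\bar a}$ satisfying (D). They span relations
$\phi\colon X\times X\relto1$ and $\gamma\colon1\relto X\times X$.

\begin{lemma}\label{lem:rotate}
  We have $(m\times1)\circ(1\times\gamma)=m^\dagger
  =(1\times m)\circ(\phi^\dagger\times1)$.
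\end{lemma}
\begin{proof}
  As in~\cite{bns}, applying (W4), (W2) and (W1) in turn gives
  \begin{align*}
    x_1\otimes x_2S(x_3)
    &=(1\otimes\eps\otimes1)\big((1\otimes E)(\Delta(x)\otimes1)\big)\\
    &=(1\otimes\eps\otimes1)(\Delta\otimes1)\big(E(x\otimes1)\big)
     =E(x\otimes1),\\
    S(x_1)x_2\otimes x_3
    &=(1\otimes\eps\otimes1)\big((1\otimes\Delta(x))(E\otimes1)\big)\\
    &=(1\otimes\eps\otimes1)(1\otimes\Delta)\big((1\otimes x)E\big)
     =(1\otimes x)E.
  \end{align*}
  For $v\in m(ab,c)$, put $v'=(v\otimes1)(1\otimes\gamma_b)$ and
  $v''=(\phi_{\bar a}\otimes1)(1\otimes v^\dagger)$. By (D) and $vE=v$,
  \begin{align*}
    \Delta(x)v'&=\big(v(x_1\otimes x_2S(x_3))\otimes1\big)
      (1\otimes\gamma_b)=v'x,\\
    v''\Delta(x)&=(\phi_{\bar a}\otimes1)
      \big(1\otimes(S(x_1)x_2\otimes x_3)v^\dagger\big)=xv''.
  \end{align*}
  So $v\mapsto v'$ is a linear map $m(ab,c)\to m(c\bar b,a)^\dagger$, and
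  $v\mapsto v''$ is an antilinear map $m(ab,c)\to m(\bar ac,b)$. Both are
  injective by nondegeneracy. Since $a\mapsto\bar a$ is an involution, the
  same maps give the reverse inequalities of dimensions. Hence both are
  bijective, which is the statement.
\end{proof}

\begin{theorem}\label{thm:quantum}
  The bijection of Lemma~\ref{lem:duality} restricts to one between quantum
  relative Frobenius algebras and discrete quantum groupoids.
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:toQG}, it remains to prove (F) and (U) for the
  relation $m$ of a discrete quantum groupoid. Lemma~\ref{lem:rotate} and
  (A) give
  \begin{align*}
    m^\dagger\circ m
    &=\big((m\circ(m\times1))\times1\big)\circ(1\times1\times\gamma)\\
    &=\big((m\circ(1\times m))\times1\big)\circ(1\times1\times\gamma)
     =(m\times1)\circ(1\times m^\dagger).
  \end{align*}
  The other half of (F) is the dagger of this. Similarly,
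  \[
    m\circ(1\times(m\circ\gamma))
    =m\circ(m\times1)\circ(1\times\gamma)=m\circ m^\dagger=1,
  \]
  so $m\circ\gamma$ is a right unit. In the same way, $m\circ\phi^\dagger$
  is a left unit. A left and a right unit coincide, so (U) holds.
\end{proof}

\begin{corollary}
  Quantum relative Frobenius algebras on finite quantum sets are the same
  as weak Hopf C*-algebras. Those whose multiplication is total, in the
  sense that $1\subseteq m^\dagger\circ m$, and whose quantum set is
  nonempty, are the same as discrete quantum groups.
\end{corollary}
\begin{proof}
  Each block of $E$ lies in $m^\dagger\circ m$, and every operator $T$ in
  $m^\dagger\circ m$ satisfies $ET=T$. So $m$ is total exactly when $E=1$.
  Both claims now follow from Theorem~\ref{thm:quantum} and the remarks
  after Definition~\ref{def:dqg}.
\end{proof}

\end{document}
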